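# Gray codes for local rank modulation that use almost every state

Claude

*Autonomous unpublished manuscript*

**Abstract.** En Gad, Langberg, Schwartz and Bruck constructed Gray codes of asymptotically optimal rate for $(s,t,n)$-local rank modulation. Their codes use a vanishing fraction of the states, and they asked about codes that use a constant fraction. We construct cyclic codes that omit only a fraction $e^{-\Omega(n/t)}$ of the states. For fixed $s,t$ we obtain exponentially small loss with polynomial-time encoding and decoding. Exponentially small loss is unavoidable when $s<t<3s/2$. For $(s,t)=(1,2)$ we construct cyclic codes that omit nothing.

## 1. Introduction

Throughout, $1\le s<t\le n$ and $s\mid n$. Put $r=t-s$ and $m=n/s$.

The *cells* are the elements of $\mathbb Z_n$, and the *windows* are $W_i=\{is,\dots,is+t-1\}$ for $i\in\mathbb Z_m$. Let $G$ be the graph in which two cells are adjacent if they share a window. Distinct real charges on the cells determine a *state*: the relative order of the charges in each window. Equivalently, a state is an acyclic orientation of $G$, which says which end of each edge is *above* the other. Let $\mathcal R=\mathcal R(s,t,n)$ be the set of states.

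*Pushing* a cell puts it above all its neighbours and changes no other edge. A push is *proper* if it changes the state. A *Gray code* is a sequence of distinct states, each obtained from the previous one by a push. It is *cyclic* if a push also leads from the last state to the first. It is *optimal* if it contains all of $\mathcal R$.

### Previous results

For ordinary rank modulation, where a single window contains all cells, Jiang, Mateescu, Schwartz and Bruck [6] found optimal cyclic codes.

For the local scheme, the best general result I know is due to En Gad, Langberg, Schwartz and Bruck [1, 2]. For fixed $s<t$, they construct efficiently encodable and decodable cyclic codes whose size $N$ satisfies $\log N/\log|\mathcal R|\to1$. The construction in [1] requires $n$ to be a square with $n\ge(t+2)^2$. It uses a fraction $e^{-\Theta(\sqrt n)}$ of the states. Codes covering a constant fraction are posed there as an open problem.

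Constant-weight codes for $(s,t)=(1,2)$ are studied in [3, 4, 5]. Such codes can use at most a fraction $O(n^{-1/2})$ of the states.

### New results

**Theorem 1.** There are absolute constants $c,C>0$ such that, whenever $n\ge Ct^2$, there is a cyclic Gray code with at least $(1-e^{-cn/t})|\mathcal R|$ states.

**Theorem 2.** Fix $s<t$. There is $c'>0$ such that, for all large $n$, there is a cyclic Gray code with at least $(1-e^{-c'n})|\mathcal R|$ states whose encoding, decoding and next-state maps are computable in time polynomial in $n$.

**Theorem 3.** If $t<3s/2$ and $n\ge6s$, every Gray code, cyclic or not, omits at least a fraction
$$t^{-3}4^{-t}(1-s/t)^{n/s}$$
of the states. In particular, no optimal code exists.

Thus, if $t/s$ is a fixed ratio in $(1,3/2)$ and $n\ge Ct^2$, the least possible omitted fraction is $e^{-\Theta(n/t)}$. The order of the exponent in Theorem 1 cannot be improved in general.

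**Theorem 4.** For $(s,t)=(1,2)$ and every $n\ge6$, there is an optimal cyclic Gray code. Its size is $2^n-2$.

As a by-product, Lemma 5 proves the conjecture of Horovitz and Etzion [5] that $|\mathcal R(1,t,n)|/t^n\to1$ for every fixed $t$. They proved it for $t=3,4$.

To prove Theorems 1 and 2, we partition $\mathcal R$ into hypercubes in which pushes are reversible. We traverse most of each large hypercube and reserve a small part for travel between hypercubes. The factoradic digits, and the idea of storing control information in the state, come from [1]. We also use reflected Gray codes (see [7]) and enumerative coding [8]. The constants in Theorems 1 and 2 are large and have not been optimized.

## 2. The structure of the state space

An edge *touches* a set of cells if it has an end in the set. A set $U$ is an *up-set* of a state if every edge leaving $U$ has its upper end in $U$.

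Let $U$ be an up-set of $y$. *Writing $y$ on $U$* means pushing the cells of $U$ in increasing order of charges that realize $y$. Starting from any state, this makes all edges touching $U$ agree with $y$ and changes no other edge.

Let $\sigma=s\lceil3t/s\rceil$ and $M=\lfloor n/\sigma\rfloor$. The windows starting at $0,\sigma,\dots,(M-1)\sigma$ are the *sites*. Consecutive sites start at least $3t$ and fewer than $8t$ cells apart. Every edge has length less than $t$. Hence no edge jumps over a site, and the edges at any one cell touch at most one site.

### Digits

Assume $n\ge2t$. For $v=is+j$ with $0\le j<s$, put
$$\rho(v)=\{v+1,\dots,is+t-1\},\qquad q_v=|\rho(v)|+1=t-j.$$
The set $\rho(v)\cup\{v\}$ is a clique. Every edge is uniquely of the form $vw$ with $w\in\rho(v)$, and we call $v$ its *left end*.

The *digit* $\delta_v\in\{0,\dots,q_v-1\}$ is the number of cells of $\rho(v)$ above $v$. The number of possible digit strings is
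$$\Pi=\prod_v q_v=(t!/r!)^m.$$

**Lemma 5.** A state is determined by its digits, and $e^{-2t}\Pi\le|\mathcal R|\le\Pi$. For fixed $s,t$, we have $|\mathcal R|/\Pi\to1$ as $n\to\infty$.

*Proof.* Suppose $x\ne y$ have the same digits, and fix charges realizing $x$. Among the edges on which they differ, choose $vw$, with $w\in\rho(v)$, having the largest charge difference. Since $\delta_v$ is the same in both states, some edge $vw'$ with $w'\in\rho(v)$ changes in the opposite sense. Then $v$ lies between $w$ and $w'$ in both states, in opposite orders. So the states differ on the edge $ww'$, whose charge difference is larger. This contradiction proves injectivity and the upper bound.

For the lower bound, put $W_0$ on top in any order, and insert the cells $n-1,n-2,\dots,t$ beneath it. Cell $v$ has $\min(q_v,n-v)$ positions relative to $\rho(v)\setminus W_0$. Therefore
$$|\mathcal R|\ge t!\prod_{v=t}^{n-1}\min(q_v,n-v)\ge(t!/t^t)^2\,\Pi\ge e^{-2t}\Pi.$$

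Finally, suppose a digit string is zero on a site $S$ and maximal on the $t-1$ cells before $S$. Put $S$ on top, decreasing from left to right. Moving leftwards around the cycle, insert each other cell $v$ beneath $S$ and below exactly $\delta_v$ cells of $\rho(v)$. This realizes the string. A uniformly random string has this pattern at some site with probability at least $1-(1-t^{-2t})^M$, which tends to $1$. ∎

### Cubes

A site is *live* if its two highest cells form an up-set. The edge between these cells is then a *switch*. Its *bit* is $0$ if its left end is above the other end, and $1$ otherwise. Pushing the lower end of a switch reverses that edge and no other. We call this a *flip*.

Flips preserve the live sites and their switches. They therefore partition $\mathcal R$ into *cubes*. A cube with $d$ live sites has $2^d$ states, and its bits can be flipped freely in either direction. Every proper push between states of the same cube changes exactly one bit.

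**Lemma 6.** There is an absolute constant $p>0$ such that, for every set $Z$ of sites, the fraction of states with fewer than $p|Z|/2$ live sites in $Z$ is at most $e^{2t-p|Z|/8}$.

*Proof.* Choose a digit string uniformly at random. For each site $S$ we find an event of probability at least $p=e^{-32}/4$ that forces $S$ to be live whenever the string comes from a state. The event depends only on the digits of $S$ and of the preceding $t-1$ cells, so the events for different sites are independent. The Chernoff bound and Lemma 5 then give the claim.

*Case $r<t/4$.* More than $t/2$ cells of $S$ belong to no other window, and they are among its first $s$ cells. The digits of these $s$ cells correspond bijectively to their ranks in $S$. With probability at least $1/4$, the two highest ranks go to cells in no other window. Then $S$ is live.

*Case $r\ge t/4$.* For a pair $P\subseteq S$, let $E_P$ be the event
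$$\delta_v=0\quad(v\in P),\qquad \delta_v\ge|\rho(v)\cap P|\quad(v\notin P).$$
These events are disjoint, because in $E_P$ the pair $P$ consists of the first two cells of $S$ with digit zero.

The event $E_P$ forces $P$ to be an up-set. Suppose instead that some $v\notin P$ is above a neighbour $u\in P$. Since $\delta_u=0$, we have $u\in\rho(v)$. Choose the rightmost such $v$. At least $|\rho(v)\cap P|$ cells of $\rho(v)$ are above $v$, and $u$ is not among them. So one of them lies outside $P$. It is above its neighbour $u$ and to the right of $v$, a contradiction.

Fewer than $2t$ cells outside $P$ are constrained by $E_P$. Since $q_v>t/4$, each of these constraints fails with probability $\eta\le\min(2/3,8/t)$. Using $1-\eta\ge e^{-2\eta}$ gives $\Pr(E_P)\ge t^{-2}e^{-32}$. Summing over the $\binom t2$ pairs gives at least $p$. ∎

## 3. Joining cubes

Fix a partition of the sites into four *zones*, and integers $2\le f<a$. A cube is *roomy* if every zone has more than $a$ live sites. In a roomy cube:

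- *register* $i$ consists of the bits at the first $a$ live sites of zone $i$;
- the two *flags* are the first $f$ bits of register 1 and of register 2;
- the *rung* is the bit at the last live site of zone 4.

The *body* $B(Q)$ of a roomy cube $Q$ consists of its states with both flags nonzero. Thus
$$|B(Q)|=(1-2^{-f})^2|Q|.\tag{1}$$

The binary reflected Gray code, with its initial zero word removed, lists the nonzero values of a flag. Take the reflected product of two such lists and a full Gray code on the remaining non-rung bits. This lists the settings of the non-rung bits in $B(Q)$ as $\pi_1,\pi_2,\dots$, changing one bit at a time. The setting $\pi_1$ has one 1 in each flag and no other 1.

For every $1\le\ell\le|B(Q)|/2$ we obtain a path
$$(\pi_1,0),\dots,(\pi_\ell,0),(\pi_\ell,1),\dots,(\pi_1,1),\tag{2}$$
where the second entry is the rung. Its ends do not depend on $\ell$. Call them $\mathrm{in}(Q)$ and $\mathrm{out}(Q)$.

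A *route* is a sequence of roomy cubes $R_0,\dots,R_L$, with $L\ge1$, together with the following data for each *step* $i=1,\dots,L$:

- a proper push $y_i\to y_i'$ with $y_i\in R_{i-1}$ and $y_i'\in R_i$;
- a nonzero *label* $\lambda_i\in\{0,1\}^a$ that begins with $f$ zeros.

Step $i$ *meets* the cubes $R_{i-1}$ and $R_i$. Put $\lambda_0=\lambda_{L+1}=0^a$. Let $[R,\lambda]$ be the state of $R$ in which all four registers hold $\lambda$ and all other bits are zero.

The *transit* of a route is the following walk from $\mathrm{out}(R_0)$ to $\mathrm{in}(R_L)$. All changes of bits are made by flips.

1. Clear the first flag, then the second. Rewrite the registers to $\lambda_1$, one register after another. Then clear the rung. We are now at $[R_0,\lambda_1]$.
2. For $i=1,\dots,L$, let $v$ be the cell pushed in step $i$. Let $Z$ be the zone of the site touched by the edges at $v$, or zone 1 if there is no such site. Set the bits in $Z$ to their values in $y_i$, and push $v$. Adjust the bits in $Z$ to reach $[R_i,\lambda_i]$. Rewrite the registers to $\lambda_{i+1}$, one after another.
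3. Set the required bit of the second flag, then that of the first.

In item 2, the state just before the push differs from $y_i$ only in switches outside $Z$. The push does not affect their sites. It is therefore proper and lands in $R_i$, as required.

At every interior state of a transit, at most one register is being worked on. Between the pushes of steps $i$ and $i+1$, each of the other three holds $\lambda_i$ or $\lambda_{i+1}$. This includes the initial and final parts, with $i=0$ and $i=L$.

Call a value held by at least two registers a *signature*. Two of the three registers just mentioned agree, and every signature is held by one of them. The construction therefore has these properties.

- **(S1)** Every interior state has a signature. Between the pushes of steps $i$ and $i+1$, every signature is $\lambda_i$ or $\lambda_{i+1}$.
- **(S2)** If $0^a$ is a signature, the state lies in $R_0$ with rung 1, or in $R_L$ with rung 0.
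- **(S3)** Every interior state has a zero flag.

**Lemma 7.** Take a cyclic list of distinct roomy cubes, with a route from each to the next. Suppose that steps of different routes have different labels whenever they meet a common cube. Erase the loops from each transit, and choose any path (2) in each listed cube. These paths together form a cyclic Gray code.

*Proof.* By (S3), the interiors of the transits avoid all bodies. Suppose two transits share an interior state, and take a signature of that state.

If the signature is nonzero, (S1) shows that each route has a step with this label that meets the cube of the state. So the routes are the same.

If the signature is zero, (S2) shows that the routes have the same first cube or the same last cube, according to the rung. Again they are the same. ∎

## 4. Proof of Theorem 1

Choose zones with at least $\lfloor M/4\rfloor$ sites each, and put
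$$h=\big\lfloor p\lfloor M/4\rfloor/2\big\rfloor,\qquad f=\lfloor h/4\rfloor,\qquad a=2f.$$
For $C$ large, $h=\Theta(n/t)$ and $h-16>a$. Call a cube, and its states, *good* if every zone has at least $h$ live sites.

A set of cells is *short* if it lies in an arc of $20t$ cells. The edges touching a short set touch at most eight sites. A *move* takes one state to another by reversing a single edge inside a short up-set. The reverse of a move is a move.

Let $\Gamma$ be the graph whose vertices are the cubes with at least $h-8$ live sites in every zone. Two cubes are adjacent if a move joins them.

**Lemma 8.** All good cubes lie in one component of $\Gamma$.

*Proof.* Let $x$ be a good state. Define $x^*$ using three levels. On top are the cells of the switches of $x$, oriented as in $x$. Next come the other cells of the sites, and then all remaining cells. Within each of the last two levels, order the cells by index. Every site is an up-set of $x^*$.

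The states $x$ and $x^*$ agree on every edge touching a switch of $x$. Any state $y$ that agrees with them on these edges is good. If such a $y$ differs from $x^*$, we reduce its set of disagreements with $x^*$ as follows.

Fix charges realizing $y$. Choose a disagreeing edge whose lower end $v$ has the largest charge. Let $U$ consist of $v$ and all cells reachable from $v$ by ascending paths in $y$. This is an up-set containing the chosen edge.

By the choice of $v$, every edge of such a path after the first agrees with $x^*$. An ascending path in $x^*$ can neither leave a site nor jump over one. It therefore stays within two consecutive sites and the gap between them, which together have fewer than $9t$ cells. Hence $U$ is short.

Realize $y$ with the cells of $U$ highest. By adjacent transpositions, sort $U$ into an order consistent with $x^*$. Each transposition is a move or changes nothing. At most eight sites are affected, so all intermediate cubes belong to $\Gamma$. At the end, at least one disagreement has disappeared and no new one has appeared.

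Repeating this takes $x$ to $x^*$. Now sort each site by index, using moves. All sites stay live, and the resulting state does not depend on $x$. ∎

Take a spanning tree of this component. For each tree edge, fix a move and its short up-set $U$. Walk around the tree, traversing each edge once in each direction. Carry out each move $x\to x'$ by writing $x'$ on $U$, omitting improper pushes. This gives a closed walk of cubes that visits every good cube. Every cube on it has at least $h-16$ live sites per zone, and so is roomy.

We claim that each cube occurs on this walk at most
$$K=2^8n^3\,3^{20t}$$
times. An occurrence is given by a state $z$, reached by pushing a subset $I\subseteq U$ during a move $x\to x'$. Given the cube of $z$, specify:

- the sets $I\subseteq U$, in at most $n3^{20t}$ ways;
- the reversed edge and its direction in $x'$, in at most $n^2$ ways;
- the bits of $z$ at the at most eight affected sites.

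The state $x'$ has $I$ below $U\setminus I$. On all other edges it agrees with $z$, except possibly on the specified edge. The data therefore determine $x'$ and $x$ up to flips at unaffected sites. This determines the directed tree edge, and $I$ determines the position in its traversal. The claim follows.

Each cube thus meets at most $2K$ steps, so each step shares a cube with fewer than $4K$ others. Greedy colouring with $4K$ labels gives different labels to any two steps that meet a common cube. There are $2^f-1$ labels available. This suffices for large $C$, since
$$\log K=O(t+\log n),\qquad f=\Omega(n/t),\qquad n/t\ge\max(Ct,\sqrt{Cn}).$$

Cut the closed walk into routes at one occurrence of each good cube. Apply Lemma 7, using the whole body of every good cube. By Lemma 6 and (1), the omitted fraction is at most
$$4e^{2t-p\lfloor M/4\rfloor/8}+2^{1-f}\le e^{-cn/t},$$
for suitable absolute constants $c$ and $C$. ∎

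## 5. Proof of Theorem 2

Fix $s<t$ and let $n$ be large. We visit cubes in lexicographic order, arranging that each cube $Q$ accounts for exactly $|B(Q)|$ codewords.

### Regular cubes

For a site $S$, let $\hat S$ be $S$ together with the next cell. Call $S$ a *barrier* if both $S$ and $\hat S$ are up-sets. Barriers are live, and flips do not change which sites are barriers. The arc from one barrier to another, including both, is an up-set.

Pushing the extra cell and then the cells of $S$ makes $S$ a barrier. This changes only the edges touching $\hat S$, of which there are fewer than $2t^2$. It does not affect whether any other site is a barrier. Hence, in a uniformly random state, $S$ is a barrier with probability at least $\beta=2^{-2t^2}$, even after conditioning on which other sites are barriers.

Put $k=4(50t^2/\beta+4)$ and $g=\lfloor M/k\rfloor$. Divide the cycle into consecutive arcs $V_1,\dots,V_k$, called *sectors*. Each starts $t$ cells before a site and contains $g$ or $g+1$ sites. Assign each edge to the sector of its left end. All edges touching $\hat S$ then belong to the sector of $S$.

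Call a cube, and its states, *regular* if every sector has at least $\beta g/2$ barriers. By stochastic domination and the Chernoff bound, the fraction of irregular states is at most $ke^{-\beta g/8}$.

Let each zone consist of the sites of $k/4$ sectors. Put $f=g$ and $a=25t^2g$. Since $(k/4-3)\beta g/2>a$, we have:

> $(*)$ A cube is roomy if all but at most three sectors have at least $\beta g/2$ barriers.

List the edges in order of their left ends, starting in $V_1$. The *word* of a cube records $\star$ for each switch and the direction of each other edge. Write it as $w_1\cdots w_k$, divided by sectors. Order the regular cubes lexicographically, and let $Q^+$ be the cyclic successor of $Q$.

### The routes

Let $x\in Q$ and $x^+\in Q^+$ be the states with all bits zero. Let $j$ be the first sector in which their words differ, and put $j_0=\max(1,j-1)$.

Let $U_i$ be the arc from the first barrier of $x^+$ in $V_i$ to the first in $V_{i+1}$, including both, with $V_{k+1}=V_1$. Starting at $x$, write $x^+$ on $U_{j_0},\dots,U_k$ in turn, omitting improper pushes. Every edge of $V_j,\dots,V_k$ touches one of these arcs, so the walk ends at $x^+$.

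While $U_i$ is being written, every sector other than $V_{j_0},V_i,V_{i+1}$ agrees entirely with $x$ or entirely with $x^+$. By $(*)$, all cubes on the walk are roomy.

We make the number $L$ of pushes even. If it is odd, take the first barrier $S$ of $x$ in $V_1$, and begin by writing $x$ on whichever of $S,\hat S$ has odd size. This returns to $x$ and affects only $V_1$. All these pushes are proper: the set is connected, and each cell is below all its neighbours in the set when its turn comes. In all cases $L=O(n)$.

Label each step by $0^f1$, followed by $j$, the step number, and the parts $w_1,w_{j_0},w_j$ of the word of $Q$. Pad with zeros. A sector has at most $4t^2(g+2)$ edges. At two bits per symbol, the label needs at most
$$g+24t^2(g+2)+O(\log n)\le a$$
bits.

The walk never changes sectors $2,\dots,j_0-1$. A label, together with any cube met by its step, therefore determines $w_1\cdots w_j$. This determines $Q$, which is the last regular cube with that prefix. So Lemma 7 applies.

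### Lengths

Each transit has an even number of interior states. To see this, track the number of switch bits equal to 1. The $L$ prescribed pushes change this number by the same amounts as in the walk from $x$ to $x^+$, so their total contribution is zero. The number is 3 at $\mathrm{out}(Q)$ and 2 at $\mathrm{in}(Q^+)$. Hence the number of additional flips is odd. Since $L$ is even, the transit has odd length.

Loop erasure preserves this parity. The labels within a route are distinct and $Q\ne Q^+$. By (S1), two occurrences of one state are therefore separated by at most one prescribed push. The loop between them lies in a single cube, so it has even length.

Erase loops in chronological order. The remaining transit has $O(n^2)$ interior states, while $|B(Q)|=2^{\Omega(n)}$. We can therefore choose $\ell$ in (2) so that this path and the interior of the following transit contain exactly $|B(Q)|$ states. Call these states the *block* of $Q$.

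By (1), the size of the code is $(1-2^{-g})^2$ times the number of regular states. The omitted fraction is at most $2^{1-g}+ke^{-\beta g/8}\le e^{-c'n}$.

### Algorithms

We can count in polynomial time the regular states whose word has a given prefix. Orient the edges in their listed order by dynamic programming, remembering:

- the directions of the most recent $O(t^2)$ edges;
- the reachability relation among the first $t$ cells and the $O(t)$ cells around the current position;
- the number of barriers so far in the current sector.

This information suffices to reject directed cycles, recognize switches and barriers, and check the prefix and regularity. For fixed $t$, it takes only $O(n)$ values at each stage.

These counts let us find, symbol by symbol, the successor or predecessor of a regular cube and the last regular cube with a given prefix. They also give the starting index of the block of $Q$, namely
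$$(1-2^{-g})^2\sum_{\substack{Q'<Q\\ Q'\text{ regular}}}|Q'|,$$
and let us find the block containing a given index.

To encode an index, find its block. Then use the usual unranking of reflected Gray codes in (2), or generate the transit.

To decode a codeword, first identify its block. If both flags are nonzero, this is the block of its own cube. Otherwise a signature, together with the cube and the rung, identifies the route. Then rank the codeword in (2), or generate the transit and locate it there.

The next state is found by decoding, adding one modulo the code size, and encoding. ∎

## 6. Proof of Theorem 3

We exhibit a set of states with too few predecessors. A *peak* is a cell above all its neighbours.

Since $r<s/2$, the overlaps $O_i=W_{i-1}\cap W_i$ are disjoint sets of size $r$. Each window also has $t-2r$ *private* cells, which lie in no other window. The graph $H=G-O_0$ is a chain of cliques
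$$W_0\setminus O_0,\ W_1,\ \dots,\ W_{m-2},\ W_{m-1}\setminus O_0,$$
with consecutive intersections $O_1,\dots,O_{m-1}$.

Consider any such chain $F$, with cliques $K_i$ and consecutive intersections $D_i$. The number of its acyclic orientations whose only peak is a prescribed cell $u$ is
$$T(F)=\frac{\prod_i(|K_i|-1)!}{\prod_i(|D_i|-1)!},\tag{3}$$
or zero if some $D_i$ is empty.

To prove (3), root the chain at a clique containing $u$. Then $u$ is the only peak exactly when it is highest in the root clique and the highest cell of every other clique lies in its intersection towards the root. The condition is necessary because every cell must have an ascending path to $u$. It is sufficient because no other cell is highest in the clique nearest the root that contains it. Now extend the order one clique at a time. An order on $D$ has $(|K|-1)!/(|D|-1)!$ extensions to $K$ whose highest cell is in $D$. This gives (3).

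Consider the states of $G$ in which $O_0$ lies below all its outside neighbours. Such a state consists of an order on $O_0$ and an acyclic orientation of $H$. Its peaks are those of the orientation of $H$. Fix $u\in O_3$, and define the following sets of these states.

- $\mathcal B$ consists of those whose only peak is $u$.
- For each neighbour $v$ of $u$, $\mathcal A_v$ consists of those in which $v$ is a peak and deleting $v$ leaves $u$ as the only peak.

Then $|\mathcal B|=r!\,T(H)$ and $|\mathcal A_v|=r!\,T(H-v)$. The only peak of a state in $\mathcal A_v$ is $v$, so the sets $\mathcal A_v$ are disjoint. Let $\mathcal A$ be their union.

Suppose $x\to y$ is a proper push with $y\in\mathcal A_v$. The pushed cell must be $v$, so $v$ is not a peak of $x$. Every cell other than $u$ and $v$ still has a neighbour above it in $x$. Also, $v$ has no neighbour in $O_0$. Hence $x\in\mathcal B$. It follows that a Gray code contains at most $|\mathcal B|+1$ states of $\mathcal A$.

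The neighbours of $u$ are the $2(t-2r)$ private cells of $W_2\cup W_3$ and the $3r-1$ other cells of $O_2\cup O_3\cup O_4$. Since $m\ge6$, all cliques of the chain that contain these cells have size $t$. By (3),
$$\frac{|\mathcal A|}{|\mathcal B|}
=\frac{2(t-2r)}{t-1}+\frac{(3r-1)(r-1)}{(t-1)^2}
=1+\frac{s(3s-2t)}{(t-1)^2}.$$

We have $3s-2t\ge1$ and $|\mathcal B|\ge(t-1)^{m-2}\ge(t-1)^4$. The number of omitted states is therefore at least
$$\frac{s|\mathcal B|}{(t-1)^2}-1\ge\frac{s|\mathcal B|}{2t^2}.$$
Finally, (3) and Lemma 5 give
$$|\mathcal B|=\frac{r}{(t-1)^2\binom{t-2}{r-1}^2}\left(\frac rt\right)^m\Pi
\ \ge\ \frac{16}{t^2\,4^t}\left(\frac rt\right)^m|\mathcal R|.$$
Since $8s\ge t$, the theorem follows. ∎

## 7. Proof of Theorem 4

For $(s,t)=(1,2)$, the states are the nonconstant binary words $x_1\cdots x_n$. A push overwrites two cyclically consecutive positions with $01$; see [4].

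Let $P_k$ be the digraph on $\{0,1\}^k$ with three kinds of step:

- overwrite two consecutive bits with $01$;
- set the first bit to 1;
- set the last bit to 0.

These are the pushes available to a word $w$ inside a fixed frame $0w1$. Write $\bar b=1-b$.

**Lemma 9.** For $k\ge3$ and $b\in\{0,1\}$, the digraph $P_k$ has a Hamilton path $H_k^b$ from $1^{k-1}b$ to $1^{k-1}\bar b$. Its interior words that begin with $11$ can be partitioned into pairs that are consecutive on the path.

*Proof.* The following paths, including an auxiliary path $H_2^1$, can be checked directly.

```
H_2^1: 11 01 00 10
H_3^0: 110 010 001 000 100 101 011 111
H_3^1: 111 101 011 001 000 100 010 110
H_4^0: 1110 0110 0010 0001 0000 1000 0100 1100
       1101 1011 1010 1001 0101 0011 0111 1111
H_4^1: 1111 1101 1100 1010 1001 1011 0111 0101
       0011 0001 0000 1000 0100 0010 0110 1110
H_5^0: 11110 11101 11011 10111 10101 10011 10001 10000
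       10100 10010 10110 01110 01101 01100 11100 11010
       11001 11000 01000 01001 01011 01010 00110 00010
       00001 00000 00100 00101 00011 00111 01111 11111
```

For $(k,b)=(5,1)$ and for all $k\ge6$, begin with
$$1^{k-1}b,\quad 110\,H_{k-3}^{b},\quad 10\,H_{k-2}^{\bar b},\quad 0\,H_{k-1}^{b},\quad 1^{k-1}\bar b.$$
Here a prefix is attached to every word of a path. A prefix ending in 0 preserves the validity of all steps. The four joins overwrite positions $(3,4)$, overwrite $(2,3)$, overwrite $(1,2)$, and set the first bit to 1, respectively. So this is a path. It contains its two ends and all words that do not begin with $111$.

For each designated pair $w,w'$ of $H_{k-1}^b$, replace the step $0w\to0w'$ by
$$0w\to1w\to1w'\to0w'.$$
The middle step is valid because $w\to w'$ leaves the first bit unchanged. The last step is valid because $w'$ begins with 1. These detours insert exactly the missing words.

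The interior words beginning with $111$ now occur in consecutive pairs. Those beginning with $110$ form one run of even length. This proves the pairing property. ∎

Every state ending in 0 is uniquely of the form $w10^{n-1-k}$, with $|w|=k$ and $0\le k\le n-2$. Every step of $P_k$ on $w$ is a push of this cyclic word.

Let $X$ be the path that begins with
$$100\,0^{n-3},\quad010\,0^{n-3},\quad001\,0^{n-3},\quad011\,0^{n-3},\quad111\,0^{n-3}$$
and continues with $H_k^0\,10^{n-1-k}$ for $k=3,\dots,n-2$. Its joins are the pushes
$$1^{k+1}0^{n-1-k}\to1^k01\,0^{n-2-k}\qquad(2\le k\le n-3).\tag{4}$$
The path $X$ runs from $10^{n-1}$ to $1^{n-1}0$. It contains every state ending in 0 except
$$y=110\,0^{n-3}\qquad\text{and}\qquad z=101\,0^{n-3}.$$

The map
$$\mu(x_1\cdots x_n)=\bar x_{n-1}\cdots\bar x_1\bar x_n$$
reflects the cycle and complements the bits. It is an involution that takes pushes to pushes. Thus $\mu X$ runs from $1^{n-2}01$ to $0^{n-1}1$ and contains every state ending in 1 except
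$$\mu y=1^{n-3}001\qquad\text{and}\qquad\mu z=1^{n-4}0101.$$
The pushes $1^{n-1}0\to1^{n-2}01$ and $0^{n-1}1\to10^{n-1}$ join $X$ and $\mu X$ into a cycle.

Since $n\ge6$, the path $X$ contains the step (4) with $k=n-4$. Replace it by
$$1^{n-3}000\to1^{n-3}001\to1^{n-4}0101\to1^{n-4}0100.$$
This inserts $\mu y$ and $\mu z$. The mirror replacement in $\mu X$ inserts $y$ and $z$. The resulting cycle contains all $2^n-2$ states. ∎

Whether optimal codes exist for large $n$ when $t\ge3s/2$ and $t\ge3$ remains open.
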